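\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem{cla}{Claim}

\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\sym}{Sym}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\renewcommand{\phi}{\varphi}

\title[Slow torus diffeomorphisms]
{Slow torus diffeomorphisms with two-sided growth estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Area-preserving diffeomorphisms, growth types, rigidity.}

\begin{document}
\begin{abstract}
Area-preserving diffeomorphisms of the torus whose growth sequences tend to
infinity arbitrarily slowly exist in the class $C^r$ if and only if $r<3$.
Below this threshold we prescribe the growth type. In the real analytic class
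we prescribe very slow growth outside a set of times of density zero.
\end{abstract}
\maketitle

The growth sequence of a diffeomorphism $f$ of a compact Riemannian manifold is
$$
\Gamma_n(f)=\max\bigl(\|Df^n\|_\infty,\|Df^{-n}\|_\infty\bigr),\qquad n\ge1.
$$
A smooth conjugation multiplies this sequence by a factor bounded away from $0$
and $\infty$. Its class modulo such factors is the growth type of $f$. D'Ambra
and Gromov \cite[7.10.C]{AG} raised the question of which growth types occur,
and in particular of how slow an unbounded one can be.

For the interval this question was studied by Polterovich and Sodin \cite{PS}.
On the two-dimensional torus, Polterovich \cite{P} found area-preserving maps
with unbounded sublinear growth. Borichev \cite{B} then proved that for every
positive increasing unbounded function $\phi(x)=o(x)$ there is a real analytic
area-preserving diffeomorphism $f$ of the torus with
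\begin{equation}\label{bor}
\Gamma_n(f)=O(\phi(n)),\qquad
\limsup_{n\to\infty}\frac{\Gamma_n(f)}{\phi(n)}>0 .
\end{equation}
Fuchs \cite{F} obtained smooth examples of this kind on manifolds with a torus
action, and Watanabe \cite{W} gave analytic examples on the circle.

The estimates \eqref{bor} do not determine the growth type. In fact, the maps in
\cite{P} and \cite{B} are skew products over a rotation, and by the
Denjoy--Koksma inequality their growth sequences are bounded along a
subsequence. Here we decide whether, for arbitrarily slow $\phi$, the lower
estimate in \eqref{bor} can be made to hold for all $n$. The answer depends on
the smoothness, and it changes exactly at $C^3$.

\begin{thm}\label{t1}
Let $\phi$ be a positive increasing unbounded function on $[1,\infty)$ with
$\phi(x^2)=O(\phi(x))$. There is an area-preserving diffeomorphism $f$ of the
torus, of class $C^r$ for every $r<3$, such that for some $c,C>0$
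$$
c\,\phi(n)\le\Gamma_n(f)\le C\phi(n)\qquad\text{for all }n\ge1 .
$$
\end{thm}

Thus $(\log n)^A$ for any $A>0$, $\log\log n$, and so on, are growth types.
Every positive increasing unbounded function has a minorant to which the theorem
applies, so $\Gamma_n(f)$ can tend to infinity as slowly as we wish.

\begin{thm}\label{t2}
There is a positive increasing unbounded function $\phi_0$ with the following
property. If $f$ is an area-preserving $C^3$ diffeomorphism of the torus and
$\Gamma_n(f)=O(\phi_0(n))$, then $f^{n_j}\to\id$ in $C^1$ for some sequence
$n_j\to\infty$. In particular, $\liminf_{n\to\infty}\Gamma_n(f)=1$.
\end{thm}

So the smoothness in Theorem~\ref{t1} is optimal, and the two-sided version of
Borichev's theorem is false in the smooth and analytic classes. For very slow
$\phi$, however, only a sparse set of times has to be given up.

\begin{thm}\label{t3}
Let $\phi$ be a positive increasing unbounded function on $[1,\infty)$ with
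$\phi(2^x)/\phi(x)\to1$ as $x\to\infty$. There is a real analytic
area-preserving diffeomorphism $f$ of the torus such that
$\Gamma_n(f)=O(\phi(n))$, and $\Gamma_n(f)/\phi(n)\to1$ along a set of density
one.
\end{thm}

The function $\phi_0$ comes from a compactness argument and is not explicit. We
do not know whether one can take $\phi_0(x)=\log x$, or, for $C^\infty$ maps, a
small power of $x$.

Convergence of iterates to the identity is proved for pseudo-rotations under
Liouville-type conditions in \cite{AF}, \cite{WZ}, \cite{CWZ}.
Theorem~\ref{t2} needs no arithmetic assumption. For the relation between slow
growth and mixing see \cite{FP}. The smoothness $3-\eps$ is familiar from the
counterexamples of Herman \cite{H2} and McSwiggen \cite{M} in other
two-dimensional problems.

\medskip
Below, $\T^2=\R^2/\Z^2$, and maps of $\T^2$ are identified with their lifts when
convenient. For a function, $\|\cdot\|$ is the supremum norm. We write
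$\Delta(z,s)$ for the disc with centre $z$ and radius $s$. The positive constants
$c$ and $C$ may change from line to line, and $A\asymp B$ means $cA\le B\le CA$.
A $2\times2$ matrix with determinant $\pm1$ has the same norm as its inverse, so
$\Gamma_n(f)=\|Df^n\|$ for area-preserving $f$. We shall use twice the following
form of the transference principle.

\begin{cla}\label{net}
Let $\rho$ be a point of a flat two-dimensional torus such that
$\dist(n\rho,0)\ge\eps$ for $1\le n\le N$, and let $\mu=N\eps^2$. Then the points
$n\rho$, $|n|\le CN/\mu$, form a $(C\eps/\mu)$-net. Here $C$ depends only on the
torus.
\end{cla}

\begin{proof}
The set $E=\bigcup_{|n|\le N}\Delta(n\rho,\eps/2)$ is open and symmetric, so it
generates the torus. Its area is at least $c\mu$. Write a given point as a sum of
$k$ elements of $E$ with $k$ minimal, and let $x_j$ be the partial sums. By
minimality the sets $x_{3j}+E$ are disjoint. Hence $k\le C/\mu$.
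\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Let $\rho=(2^{1/3},2^{2/3})$ and $R(z)=z+\rho$. This vector is badly
approximable \cite[Chapter V]{Ca}: for nonzero $n\in\Z$ and $m\in\Z^2$,
\begin{equation}\label{dio}
\dist(n\rho,\Z^2)\ge c|n|^{-1/2},\qquad \dist(m\cdot\rho,\Z)\ge c|m|^{-2}.
\end{equation}
By Claim~\ref{net}, the points $j\rho$, $|j|\le N$, form a $CN^{-1/2}$-net.

We obtain $f$ as a limit of conjugates of $R$, following the method of Anosov and
Katok \cite{AK}. The conjugacies are composed of shears and logarithmic spirals
(for the latter, compare \cite{FH}). The shears create the required distortion.
The spirals are nearly isometric, but they prevent this distortion from
cancelling when $R^n$ is close to the identity.

Put
$$
\ell_k=2^{-k^3},\qquad T_k=\ell_k^{-2},\qquad \mu_k=2^{k^2}/\ell_k .
$$
Then $\ell_{k+1}\le2^{-3k^2}\ell_k$ and $\mu_{k-1}\ell_k=2^{k-2k^2}$. Fix a large
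$k_0$. For $k\ge k_0$, let $\lambda_k=(\phi(T_k)/\phi(T_{k-2}))^{1/2}$ if $k$ is
odd, and $\lambda_k=1$ if $k$ is even. Set
$\Lambda_k=\lambda_{k_0}\cdots\lambda_k$. Since $T_k\le T_{k-2}^2$, we have
$1\le\lambda_k\le C$ and $\Lambda_k^2\asymp\phi(T_k)$.

For a unit vector $\nu$, the matrix
$U_k(\nu)=I+(\lambda_k-\lambda_k^{-1})\nu^\perp\nu^T$ has norm $\lambda_k$.
Rotating $\nu$ rotates its singular directions. Hence we can choose unit vectors
$\nu'_k$ successively so that
$\|U_{k_0}(\nu'_{k_0})\cdots U_k(\nu'_k)\|=\Lambda_k$ for all $k$.

Let $k$ be odd. By Minkowski's theorem on linear forms there is a nonzero
$m_k\in\Z^2$ with
$$
|m_k\cdot\nu'_k|\le2^k/\ell_k,\qquad
|m_k\cdot(\nu'_k)^\perp|\le2^{-k}/\ell_k,\qquad
\dist(m_k\cdot\rho,\Z)\le\ell_k^2 .
$$
By \eqref{dio}, $c/\ell_k\le|m_k|\le2^{k+1}/\ell_k$. Therefore $\nu_k=m_k/|m_k|$
is within $C2^{-k}$ of $\pm\nu'_k$. Put $U_k=U_k(\nu_k)$ for odd $k$ and $U_k=I$
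for even $k$. As $k_0$ is large,
\begin{equation}\label{prod}
\|U_{k_0}\cdots U_k\|\ge\Lambda_k/2 .
\end{equation}
The set $J=([0,0.3]\cup[0.55,0.65])+\Z$ has density less than $1/2$, and
$J\cap(J-t)$ contains an interval of length $1/50$ for every real $t$. Choose a
smooth $1$-periodic function $S$ with $|S'|\le1$ and $S'=1$ on $J$. Define the
shear
$$
h_k(z)=z+(\lambda_k-\lambda_k^{-1})\frac{S(m_k\cdot z)}{|m_k|}\,\nu_k^\perp .
$$
Then $\|Dh_k\|\le\lambda_k$, and $Dh_k(z)=U_k$ if $m_k\cdot z\in J$.

Let $k$ be even. By \eqref{dio}, the points $j\rho$, $|j|\le T_{k-1}$, are
$c\ell_{k-1}$-separated, so the discs $\Delta_j=\Delta(j\rho,\ell_k)$ are
disjoint. Fix smooth functions $\chi$ and $\theta$ such that $\chi=0$ on
$(-\infty,0]$, $\chi=\pi$ on $[1,\infty)$, $\theta=1$ on $[-1/2,1/2]$, and
$\theta=0$ outside $[-1,1]$. Let $h_k$ be the identity outside these discs, and
on $\Delta_j$ put, in complex notation,
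$$
h_k(j\rho+w)=j\rho+w\exp\Bigl(i\,\theta\Bigl(\frac j{T_{k-4}}\Bigr)\,
\chi\Bigl(\frac1{k^2}\log_2\frac{\ell_k}{|w|}\Bigr)\Bigr).
$$
The matrix $Dh_k(j\rho+w)$ is within $Ck^{-2}$ of the rotation by the angle in
this formula.

In both cases $h_k$ is a smooth area-preserving diffeomorphism, it moves points
by at most $C\ell_k$, and $\|D^jh_k^{\pm1}\|\le C\mu_k^{j-1}$ for $1\le j\le4$.
Set
$$
H_k=h_{k_0}\circ\dots\circ h_k,\qquad f_k=H_k\circ R\circ H_k^{-1}.
$$
The chain rule and the convergence of $\sum k^{-2}$ give
\begin{equation}\label{Hk}
\|DH_k^{\pm1}\|\le C\Lambda_k,\qquad
\|D^jH_k^{\pm1}\|\le C^k\mu_k^{j-1},\quad1\le j\le4 .
\end{equation}
Consequently, for all $n$,
\begin{equation}\label{fk}
\Gamma_n(f_k)\le C\Lambda_k^2,\qquad \|D^2f_k^n\|\le C^k\mu_k,\qquad
\|f_k^n-f_{k-1}^n\|\le C^k\ell_k .
\end{equation}

Let $n\le T_{k-4}$. The map $R^{-n}h_kR^nh_k^{-1}$ is given by the same formula
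as $h_k$, with $S(x)$ replaced by $S(x+nm_k\cdot\rho)-S(x)$, or
$\theta(j/T_{k-4})$ replaced by $\theta((j+n)/T_{k-4})-\theta(j/T_{k-4})$. Take
$\ell_k$ as the unit of length. In these units the map differs from the identity
by at most $2^{Ck^2}n\ell_k^2$ in $C^3$, and the first four derivatives of
$H_{k-1}^{\pm1}$ are at most $C^k$. Conjugating by $H_{k-1}$ and returning to the
original units, we get
\begin{equation}\label{step}
\|D^j(f_k^n-f_{k-1}^n)\|\le2^{Ck^2}n\,\ell_k^{3-j},\qquad
0\le j\le3,\ \ n\le T_{k-4}.
\end{equation}
By interpolation, $\|f_k-f_{k-1}\|_{C^r}\le2^{Ck^2}\ell_k^{3-r}$ for $2\le r<3$.
Thus $f_k$ converges to a map $f$ in every $C^r$, $r<3$. This map has Jacobian
one and is homotopic to the identity, so it is an area-preserving
diffeomorphism.

Given a large $n$, choose an even $k$ with $2T_{k-4}\le n<2T_{k-2}$. Then
$\phi(n)\asymp\Lambda_k^2$. For $l>k$ we have
$n\ell_l^2\le2^{-2(l-k)l^2}$. Hence, by \eqref{step}, there is $k_1$ independent
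of $n$ such that
$$
\Gamma_n(f)\le\Gamma_n(f_{k+k_1})+1\le C\phi(n).
$$
On the other hand, \eqref{fk} gives $\|f^n-f_k^n\|\le C^k\ell_{k+1}$. Comparing
the difference quotients of $f^n$ and $f_k^n$ with step $2^{-2k^2}\ell_k$, and
using the bound on $D^2f_k^n$, we obtain
\begin{equation}\label{low}
\Gamma_n(f)\ge\Gamma_n(f_k)-C^k2^{-k^2}.
\end{equation}
It remains to show that $\Gamma_n(f_k)\ge c\Lambda_k^2$.

\begin{cla}\label{disc}
For every $t\in\T^2$ and $l\ge k_0$ there is a disc $\Delta$ of radius $1/\mu_l$
such that $DH_l=U_{k_0}\cdots U_l$ on $\Delta\cup(\Delta+t)$.
\end{cla}

\begin{proof}
Let $\Delta'$ be such a disc for $l-1$; if $l=k_0$, take any disc of radius
$1/\mu_{l-1}$. Its radius is $2^{2l^2-l}\ell_l$, while $h_l$ moves points by at
most $C\ell_l$. So it suffices to find $\Delta$ in the concentric disc
$\frac12\Delta'$ with $Dh_l=U_l$ on $\Delta\cup(\Delta+t)$.

For odd $l$, the set where $m_l\cdot z\in J\cap(J-m_l\cdot t)$ contains parallel
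strips of width $1/(50|m_l|)>2/\mu_l$, with period $1/|m_l|\le C\ell_l$. We place
$\Delta$ in one of them. For even $l$, the radius of $\Delta'$ is much smaller
than $\ell_{l-1}$. Hence $\Delta'$ meets at most one disc $\Delta_j$ and at most
one disc $\Delta_j-t$. These have radius $\ell_l$, and we choose $\Delta$
disjoint from both.
\end{proof}

Apply the Claim with $l=k-5$ and $t=n\rho$. The radius of $\Delta$ is much larger
than $\ell_{k-4}$, so $\frac12\Delta$ contains a point $z=j\rho$ with
$|j|\le T_{k-4}/2$. The map $h_{k-4}\circ\dots\circ h_{k-1}$ is $C$-bi-Lipschitz
and moves points by at most $C\ell_{k-4}$. By \eqref{prod}, the matrices
$A=DH_{k-1}(z)$ and $A'=DH_{k-1}(z+n\rho)$ therefore have norms at least
$c\Lambda_k$.

Since $T_{k-4}<j+n\le T_{k-1}$, the map $h_k$ is the identity on $\Delta_{j+n}$.
Thus $h_kR^nh_k^{-1}=R^nh_k^{-1}$ on $\Delta_j$. By \eqref{Hk}, the oscillation
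of $DH_{k-1}$ on $\Delta_j$ and on $\Delta_{j+n}$ is at most
$C^k\mu_{k-1}\ell_k=o(1)$. Hence for $y\in\Delta_j$,
$$
Df_k^n(H_{k-1}y)=(A'+o(1))\,(O_y+o(1))\,(A^{-1}+o(1)),
$$
where $O_y$ is a rotation whose angle takes all values in $[-\pi,0]$ as $y$
varies. For a suitable $y$ we have $\|A'O_yA^{-1}\|=\|A'\|\,\|A\|$. Therefore
$\Gamma_n(f_k)\ge c\Lambda_k^2$, and \eqref{low} gives
$\Gamma_n(f)\ge c\,\phi(n)$.
\end{proof}

Theorem~\ref{t2} reduces to a statement about bounded growth. Let $C^{2,1}$
denote the class of maps with Lipschitz second derivatives.

\begin{prop}
If $f$ is an area-preserving $C^{2,1}$ diffeomorphism of $\T^2$ and
$\sup_n\Gamma_n(f)<\infty$, then $f^{n_j}\to\id$ in $C^1$ for some
$n_j\to\infty$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{t2}]
Let $\mathcal F_j$ be the set of area-preserving diffeomorphisms for which
$\|Df\|$, $\|D^2f\|$ and the Lipschitz constant of $D^2f$ are at most $j$. This
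set is compact in $C^1$. By the Proposition, for each $f\in\mathcal F_j$ there is
$n$ such that
$$
\text{either}\quad\Gamma_n(f)>j,\qquad\text{or}\quad n\ge j\ \text{ and }\
\|f^n-\id\|_{C^1}<1/j .
$$
For fixed $n$ this condition is open. Hence we can always take $n\le N_j$, where
$N_j$ depends only on $j$ and may be assumed strictly increasing. Choose a
positive increasing $\phi_0$ with $\phi_0(N_j)=\sqrt j$. If $f\in C^3$ and
$\Gamma_n(f)\le C\phi_0(n)$, then for large $j$ we have $f\in\mathcal F_j$, and
the first alternative is impossible for $n\le N_j$. So the second one holds.
\end{proof}

\begin{proof}[Proof of the Proposition]
We are free to replace $f$ by a power. Let $L=\sup_n\Gamma_n(f)$; the constants
below may depend on $f$. We use repeatedly Landau's inequality
$\|Du\|^2\le C\|u\|\,\|D^2u\|$.

For $1\le N\le\infty$ consider the convex sets
$$
\Omega_N(z)=\{v\in\R^2:\ |Df^n(z)v|\le1\ \text{ for all integers }|n|\le N\}.
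$$
They decrease in $N$, contain $\Delta(0,1/L)$, and lie in the closed unit disc.
Put
$$
V_N(z)=\area\Omega_N(z),\qquad
G_N(z)=\Bigl(\int_{\Omega_N(z)}vv^T\,dv\Bigr)^{-1},\qquad G=G_\infty .
$$
The $G_N$ are Riemannian metrics uniformly comparable to the flat one. Since
\begin{equation}\label{incl}
Df^n(z)\,\Omega_{N'}(z)\subset\Omega_N(f^nz),\qquad |n|+N\le N',
\end{equation}
the measurable metric $G$ is invariant. We say that $g$ is an $\om$-isometry of
$G_N$ on a set $X$ if
$$
\|Dg(z)^TG_N(gz)Dg(z)-G_N(z)\|\le\om,\qquad z\in X .
$$
The next Claim is a quantitative form of the Gottschalk--Hedlund argument; for
statements like (d) see \cite{CNP}. For finite $N$, let
$\beta_N=\max_{|n|\le N}\|D^2f^n\|$.

\begin{cla}\label{gh}
Let $X$ be a closed invariant set, and let $v_N^+$ and $v_N^-$ be the supremum
and the infimum of $V_N$ on $X$. Let $N<\infty$ and $N\le N'\le\infty$.

{\rm(a)} $V_N$ and $G_N$ are $C\beta_N$-Lipschitz on $\T^2$.

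{\rm(b)} If $|n|+N\le N'$, then $f^n$ is a $C(v_N^+-v_{N'}^-)$-isometry of $G_N$
on $X$.

{\rm(c)} If $\{f^nz:|n|\le N'-N\}$ is an $\eps$-net in $X$ for every $z\in X$,
then $v_{N'}^+\le v_N^-+C\beta_N\eps$.

{\rm(d)} If $X$ is minimal, then $v_N^\pm\to v_\infty^+=v_\infty^-$, and
$G_N\to G$ uniformly on $X$. In particular, $G$ is continuous on $X$.
\end{cla}

\begin{proof}
Part (a) follows from $\Omega_N(z)\subset(1+\beta_N|z-z'|)\,\Omega_N(z')$. For
(b), the sets $Df^n(z)\Omega_N(z)$ and $\Omega_N(f^nz)$ have area at most
$v_N^+$, and both contain $Df^n(z)\Omega_{N'}(z)$, whose area is at least
$v_{N'}^-$. So their matrices of second moments differ by at most
$C(v_N^+-v_{N'}^-)$. For (c), use (a) and the inequality
$V_{N'}(z)\le V_N(f^nz)$, which follows from \eqref{incl}. If $X$ is minimal,
then by (c) the decreasing sequences $v_N^\pm$ have a common limit, and
$V_\infty$ equals this limit on $X$. Finally,
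$\|G_N-G\|\le C(v_N^+-v_\infty^-)$ on $X$.
\end{proof}

Next we linearize $f$, as in the theorem of Sullivan and Tukia \cite{T}. By the
measurable Riemann mapping theorem, there is a quasiconformal homeomorphism $h$
from $\T^2$ onto a flat torus $\T'$ which takes the conformal structure of $G$ to
the standard one. Then $hf^2h^{-1}$ is a conformal automorphism of $\T'$. After
replacing $f$ by a power, we may assume that $hfh^{-1}$ is the translation by a
vector $\rho$, and that the closure $K$ of $\Z\rho$ is connected. If $K=\{0\}$,
there is nothing to prove. Otherwise $f$ has no periodic points, and it suffices
to show that
\begin{equation}\label{goal}
\inf_{n\ge1}\|f^n-\id\|_{C^1}=0 .
\end{equation}

We need two standard facts about quasiconformal maps of the plane \cite{AIM}.
First, they are quasisymmetric. Thus, for small $s$,
$$
\area h^{-1}(\Delta(x,s))\asymp\dist(h^{-1}x,h^{-1}x')^2
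\qquad\text{if }\dist(x,x')=s .
$$
Second, their Jacobians are locally in $L^p$ for some $p>1$ (Bojarski). Thus
$\area h^{-1}(E)\le C(\area E)^\kappa$ for some $\kappa\in(0,1)$. Note also that
$\area h^{-1}(E)$ does not change when $E$ is translated by an element of $K$.

Put $\delta(n)=\max_z\dist(f^nz,z)$. If $K=\T'$, then
$\area h^{-1}(\Delta(x,s))\asymp s^2$, so $h$ is bi-Lipschitz and
$\delta(n)\asymp\dist(n\rho,0)$. If $K$ is a circle, then $\Delta(x,s)$ has at
least $c/s$ disjoint translates by elements of $K$, all in a strip of area $Cs$.
Hence $\area h^{-1}(\Delta(x,s))\le Cs^{1+\kappa}$, and
$\delta(n)\le C\dist(n\rho,0)^{(1+\kappa)/2}$. By Dirichlet's principle, for
every $N$ there is $q$ with
\begin{equation}\label{dir}
1\le q\le N,\qquad\delta(q)\le CN^{-\sigma},
\end{equation}
where $\sigma=1/2$ if $K=\T'$, and $\sigma=(1+\kappa)/2>1/2$ if $K$ is a circle.

\medskip\noindent
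{\it Case 1: $K=\T'$.} Now $f$ is minimal, and we use Claim~\ref{gh} with
$X=\T^2$. Measure the tensors $D^2f^n(z)$ and $D^3f^n(z)$ (the latter exists
almost everywhere) by the metrics $G(z)$ and $G(f^nz)$. For integers $t\ge0$ put
$$
b_t=\max_{0\le n\le2^t}\|D^2f^n\|,\qquad
\gamma_t=\max\Bigl(2^t,\max_{0\le n\le2^t}\|D^3f^n\|\Bigr),\qquad
u_t=2^{-t}\gamma_t .
$$
Then $\beta_{2^t}\le Cb_t$, and $b_t^2\le C\gamma_t$ by Landau's inequality.
Since $Df$ is an isometry of $G$, the chain rule gives
$\gamma_{t+1}\le2\gamma_t+3b_t^2$.

\begin{cla}\label{dbl}
If all $f^n$, $0\le n\le2^t$, are $\om$-isometries of $G_N$, where $\om>0$, then
$$
u_{t+1}\le(1+C\om)u_t+C\beta_N^22^{-t}.
$$
\end{cla}

\begin{proof}
Fix $g=f^n$ and $z$, and put $W(y)=Dg(y)^TG_N(gz)Dg(y)$. Then
$\|W(y)-G_N(z)\|\le C(\om+\beta_N|y-z|)$, and $DW$ is $C\gamma_t$-Lipschitz.
Taylor's formula at distance $(\om/\gamma_t)^{1/2}$ from $z$ gives
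$\|DW(z)\|\le C(\sqrt{\om\gamma_t}+\beta_N)$. For the constant scalar product
$G_N(gz)$ we have
$$
2\langle\partial_i\partial_jg,\partial_kg\rangle
=\partial_iW_{jk}+\partial_jW_{ik}-\partial_kW_{ij}.
$$
Hence $b_t^2\le C(\om\gamma_t+\beta_N^2)$, and the Claim follows.
\end{proof}

By Claim~\ref{gh}(b),(d), for any $\om>0$ there is $N$ such that
Claim~\ref{dbl} applies for all $t$. Therefore $\log u_t=o(t)$. At the endpoint
$C^3$ this is not enough, and we need a finer estimate.

Suppose that \eqref{goal} fails. Landau's inequality gives
$c\le\delta(n)+C(\delta(n)b_t)^{1/2}$ for $1\le n\le2^t$, so
\begin{equation}\label{sep}
\dist(n\rho,0)\ge c\,\gamma_t^{-1/2},\qquad1\le n\le2^t .
\end{equation}
Take a large integer $M$; the constants below do not depend on it. Put
\begin{gather*}
M_i=M+i,\qquad t_i=10(M_0+\dots+M_i),\qquad T_i=2^{t_i},\\
\om_i=v^-_{T_{i-2}}-v^-_{T_{i+2}}+2^{-M_i},\qquad i\ge2 .
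\end{gather*}
The series $\sum\om_i$ converges, and its sum tends to zero as $M\to\infty$. We
prove by induction that
\begin{equation}\label{ind}
u_t\le2^{M_i},\qquad t\le t_i .
\end{equation}
Since $\log u_t=o(t)$, we have $u_t\le2^{M/2}$ for $t\le t_2$. So \eqref{ind}
holds for $i\le2$.

If \eqref{ind} holds for some $i\ge1$, then
\begin{equation}\label{beta}
\beta_{T_{i-1}}\le C2^{(t_i-9M_i)/2}.
\end{equation}
Apply Claim~\ref{net} and \eqref{sep} with $t=t_i-2M_i$, $N=2^t$ and
$\eps=c2^{-(t+M_i)/2}$. We find that the orbit segments
$\{f^nz:|n|\le C2^{t_i-M_i}\}$ are $C2^{(3M_i-t_i)/2}$-nets. Hence, by
Claim~\ref{gh}(c) and \eqref{beta},
\begin{equation}\label{vv}
v^+_{T_i}\le v^-_{T_{i-1}}+C2^{-3M_i}.
\end{equation}

Assume now that \eqref{ind} is known for all indices up to $i\ge2$. By
Claim~\ref{gh}(b) with $N'=T_{i+2}$, and by \eqref{vv} for the index $i-1$,
\begin{equation}\label{iso}
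f^n\text{ is a $C\om_i$-isometry of }G_{T_{i-1}},\qquad0\le n\le T_{i+1}.
\end{equation}
Claim~\ref{dbl} and \eqref{beta} then give $u_{t+1}\le(1+C\om_i)u_t$ for
$t_i\le t<t_{i+1}$. The same holds for the earlier indices. Therefore, for
$t\le t_{i+1}$,
$$
\log_2u_t\le\frac M2+C\sum_{j=2}^i\om_jM_{j+1}\le M_{i+1},
$$
provided that $M$ is large. This proves \eqref{ind}, and with it \eqref{beta} and
\eqref{iso}, for all $i\ge2$.

By \eqref{dir} there is $q\le T_i$ with $\delta(q)\le CT_i^{-1/2}$. Write
$f^q=\id+w$, where $\|w\|\le CT_i^{-1/2}$. By \eqref{ind},
$\|D^2w\|\le C2^{M_i/2}T_i^{1/2}$. Fix $z$, and choose an affine complex
coordinate $\zeta$ centred at $z$ in which $G_{T_{i-1}}(z)$ is Euclidean. Put
$$
r=2^{M_i}T_i^{-1/2},\qquad r'=2^{-2M_i}T_i^{-1/2}.
$$
By \eqref{beta}, $G_{T_{i-1}}$ varies by at most $C\om_i$ on the disc
$|\zeta|\le2r$. So \eqref{iso} shows that $|\bar\partial w|\le C\om_i$ for
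$|\zeta|\le r$. The Cauchy--Pompeiu formula gives
$$
\partial w(0)=\frac1{2\pi i}\int_{|\zeta|=r}\frac{w\,d\zeta}{\zeta^2}
-\frac1\pi\,\mathrm{p.v.}\!\int_{|\zeta|<r}\frac{\bar\partial w}{\zeta^2}\,dA .
$$
On the disc $|\zeta|<r'$ we subtract $\bar\partial w(0)$ from the numerator, and
obtain
$$
|\partial w(0)|\le
C\Bigl(\frac{\|w\|}r+\om_i\log\frac r{r'}+r'\|D^2w\|\Bigr)\le C\om_iM_i .
$$
Thus $\|f^q-\id\|_{C^1}\le C\om_iM_i$. Since $\sum\om_i<\infty$ and
$\sum1/M_i=\infty$, we have $\liminf\om_iM_i=0$. This contradicts our
assumption, and \eqref{goal} follows.

\medskip\noindent
{\it Case 2: $K$ is a circle.} The torus is partitioned into the closed curves
$X=h^{-1}(x+K)$, each of which is a minimal set. Fix $a$ with $1/2<a<\sigma$, and
put
$$
b_X(n)=\max\{\|D^2f^m(z)\|:\ z\in X,\ 0\le m\le n\}.
$$
We are going to prove that
\begin{equation}\label{unif}
b_X(n)\le Cn^a\qquad\text{for all $X$ and $n$.}
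\end{equation}
Then \eqref{dir} and Landau's inequality give
$\|f^q-\id\|_{C^1}\le CN^{(a-\sigma)/2}$, which implies \eqref{goal}.

We start with a discrete form of Young's estimate, proved by the bisection
argument used in \cite{D}.

\begin{cla}\label{young}
Suppose that $B\ge1$ and $b_X(m)\le Bm^a$ for $m\le n$. Then for $z\in X$,
$m\le n$ and $v\in\R^2$,
$$
\|Df^m(z+v)-Df^m(z)-D^2f^m(z)v\|\le CB^2m^{2a}|v|^2 .
$$
\end{cla}

\begin{proof}
Consider the uniformly bi-Lipschitz maps
\begin{equation}\label{gj}
g_j(v)=Df^j(z)^{-1}\bigl(f^j(z+v)-f^j(z)\bigr).
\end{equation}
Let $Q_j$ be the quadratic term in the Taylor expansion of $g_j$ at $0$. Then
$Q_k-Q_j$ is the quadratic term of $g_kg_j^{-1}$, so
$\|Q_k-Q_j\|\le CB(k-j)^a$ for $0\le j<k\le n$. Fix $v$ with $r=|v|>0$. The pairs
$x_j=(g_j(v)/r,Dg_j(v))$ stay in a fixed bounded set. Put
\begin{gather*}
\mathbf Q_j(y,W)=(Q_j(y),DQ_j(y)W),\\
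E_{jk}=x_k-x_j-r(\mathbf Q_k-\mathbf Q_j)(x_j),\qquad s=rB(k-j)^a .
\end{gather*}
We show by induction on $k-j$ that $|E_{jk}|\le C_1s^2$. For $k-j=1$ this is
Taylor's formula for $f$. For $s\ge c_1$ it follows from $|E_{jk}|\le C+Cs$, if
$C_1$ is large in terms of $c_1$. In the remaining case let
$l=\lfloor(j+k)/2\rfloor$. Then
$$
E_{jk}=E_{jl}+E_{lk}
+r\bigl[(\mathbf Q_k-\mathbf Q_l)(x_l)-(\mathbf Q_k-\mathbf Q_l)(x_j)\bigr],
$$
and hence
$$
|E_{jk}|\le(2/3)^{2a-1}C_1s^2+Cs(s+C_1s^2).
$$
Since $2a>1$, this is at most $C_1s^2$ if we choose $c_1$ small and then $C_1$
large. The second component of $E_{0m}$ gives the Claim.
\end{proof}

Call a pair $(X,n)$ extremal, with constant $B=b_X(n)/n^a$, if $B\ge1$ and
$b_X(m)\le Bm^a$ for $m\le n$. Suppose that we have a sequence of extremal pairs
with $n\to\infty$. We omit its index and pass to subsequences freely. Put
$\ell=1/b_X(n)\le n^{-a}$, and choose $z\in X$ at which the maximum defining
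$b_X(n)$ is attained. Rescale the maps \eqref{gj}:
$$
\hat g_j(v)=g_j(\ell v)/\ell,\qquad \hat Q_j=\ell Q_j .
$$
Let $0\le j<k\le n$ and $\tau=(k-j)/n$. Then $\|\hat Q_k-\hat Q_j\|\le C\tau^a$,
and Claim~\ref{young} at the point $f^jz$ gives
\begin{equation}\label{resc}
\|D(\hat g_k\hat g_j^{-1})(v)-I-D(\hat Q_k-\hat Q_j)(v)\|\le C\tau^{2a}|v|^2 .
\end{equation}
By the Arzel\`a--Ascoli theorem we may assume that
$\hat g_{\lfloor nt\rfloor}\to\Phi_t$ and
$\hat Q_{\lfloor nt\rfloor}\to Q(t)$, uniformly in $t\in[0,1]$ and locally
uniformly on $\R^2$. The maps $\Phi_t$ are bi-Lipschitz, fix $0$, and
$\Phi_0=\id$. The $Q(t)$ are divergence-free homogeneous quadratic vector fields,
and $Q(0)=0$. By the choice of $z$, $Q(t)$ is not zero for all $t$. Integrating
\eqref{resc}, we get for $s\le t$
\begin{equation}\label{lim}
\Phi_t(v)=\Phi_s(v)+(Q(t)-Q(s))(\Phi_s(v))+O(|t-s|^{2a}|v|^3).
\end{equation}

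\begin{cla}\label{shear}
There is no vector $e\ne0$ such that the matrix $DQ(t)(e)$ vanishes for all $t$.
\end{cla}

\begin{proof}
Take linear coordinates with $e=(1,0)$. Since $Q(t)$ is divergence-free, we would
have $Q(t)(x,y)=(A(t)y^2,0)$. A function with increments $O(|t-s|^{2a})$ is
constant, so \eqref{lim} gives $\Phi_t(x,y)=(x+A(t)y^2,y)$. This map is Lipschitz
only if $A(t)=0$. Hence $Q\equiv0$, a contradiction.
\end{proof}

We use this twice, first on a single curve and then to obtain uniformity.

\begin{cla}\label{one}
For each $X$, $\ \sup_nb_X(n)/n^a<\infty$.
\end{cla}

\begin{proof}
Otherwise there is a sequence of extremal pairs with the same $X$ and with
$n\to\infty$. We may assume that the points $z$ converge. Choose linear
coordinates in which $G$ is Euclidean at their limit. Let $Y$ be the set of
limits, in the closed unit disc, of sequences $(y-z)/\ell$ with $y\in X$. Since
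$X$ is a curve through $z$, we may assume that $Y$ contains nonzero points
arbitrarily close to $0$.

Let $(y-z)/\ell\to u\in Y$. The metric $G$ is invariant and uniformly continuous
on $X$, and $\dist(f^jy,f^jz)\le C\ell$. Hence the matrices
$$
D\hat g_j\bigl((y-z)/\ell\bigr)=Df^j(z)^{-1}Df^j(y)
$$
are orthogonal up to $o(1)$, uniformly in $j$. The same is then true for the
differential of $\hat g_k\hat g_j^{-1}$ at $\hat g_j((y-z)/\ell)$. If $I+E$ is
orthogonal, then $E+E^T=-E^TE$. Denoting by $\sym$ the symmetric part of a
matrix, we deduce from \eqref{resc} that
\begin{equation}\label{strain}
\bigl\|\sym D(Q(t)-Q(s))(\Phi_s(u))\bigr\|\le C|t-s|^{2a}|u|^2,\qquad u\in Y .
\end{equation}

For a quadratic field $Q$, the matrix $\sym DQ(v)$ is linear in $v$, and it
vanishes for all $v$ only if $Q=0$. Suppose that $\Phi_s(u)$ and $\Phi_s(u')$ are
linearly independent for some $s$ and some $u,u'\in Y$. Take a maximal interval
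of such $s$. By \eqref{strain}, $Q$ has increments $O(|t-s|^{2a})$ locally on
this interval, so it is constant there. By \eqref{lim}, so are $\Phi_s(u)$ and
$\Phi_s(u')$. By continuity the interval is all of $[0,1]$. Then $Q\equiv0$,
which is false.

Thus each set $\Phi_t(Y)$ lies on a line through $0$. In particular,
$Y\subset\R e$ for some $e\ne0$. By \eqref{lim},
$\Phi_t(u)=u+Q(t)(u)+O(|u|^3)$. Letting $u\to0$ in $Y$, we see that the line is
$\R e$ for every $t$, and that $Q(t)(e)\in\R e$. Letting $u\to0$ in
\eqref{strain} with $s=0$, we see that $DQ(t)(e)$ is antisymmetric. But
$DQ(t)(e)\,e=2Q(t)(e)\in\R e$, and an antisymmetric $2\times2$ matrix with a real
eigenvector is zero. This contradicts Claim~\ref{shear}.
\end{proof}

\begin{cla}\label{all}
For every $B_0$ there is $N_0$ such that all extremal pairs $(X,n)$ with constant
at most $B_0$ satisfy $n<N_0$.
\end{cla}

\begin{proof}
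Otherwise there is a sequence of extremal pairs with $n\to\infty$ and
$\ell\asymp n^{-a}$. Since $a<\sigma$, \eqref{dir} provides $q=o(n)$ with
$\delta(q)=o(\ell)$. Write $f^q=\id+w$, and put
\begin{gather*}
\eps_0=\ell^{-1}\max_X|w|,\qquad\eps_1=\max_X\|Dw\|,\qquad
\eps_2=\ell\max_X\|D^2w\|,\\
\eps=\max(\eps_0,\eps_1,\eps_2).
\end{gather*}
Then $\eps_0\to0$ and $\eps_2\le\ell\,b_X(q)\le(q/n)^a\to0$. The chain rule gives
$1=\ell\,b_X(n)\le C(\eps_2n/q+\ell\,b_X(q))$, so $\eps_2\ge cq/n$. Therefore
$(q/n)^{2a}=o(\eps)$. By Claim~\ref{young}, for $y\in X$ the map
$\psi(v)=(f^q(y+\ell v)-y)/\ell$ satisfies
\begin{equation}\label{psi}
\psi(v)=v+\frac{w(y)}\ell+Dw(y)v+\frac\ell2D^2w(y)(v,v)+o(\eps)|v|^3 .
\end{equation}
This map has no fixed points, and all its iterates are $L$-bi-Lipschitz.

First, $\eps_1\to0$. Otherwise, for suitable $y$, the maps $\psi$ would converge
to a linear map $A\ne I$ with determinant one and bounded powers. Such a map does
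not have the eigenvalue $1$. So $\psi-\id$ would have nonzero degree on the unit
circle, and $\psi$ would have a fixed point. Thus $\eps\to0$.

Next, $\eps_1+\eps_2=o(\eps)$. Otherwise, for suitable $y$, \eqref{psi} gives
$\psi=\id+\eps(Z+o(1))$ locally uniformly, where $Z$ is a nonconstant polynomial
vector field of degree at most two. The iterates
$\psi^{\lfloor\tau/\eps\rfloor}$ converge to the flow of $Z$ wherever it is
defined. Hence this flow is $L$-bi-Lipschitz. In particular all its orbits have
the same lifetime, so it is defined for all $\tau\ge0$. The same is true for the
fields $r^{-2}Z(rv)$ and for their limit as $r\to\infty$, which is the quadratic
part $Z_2$ of $Z$. The flow $\Psi_\tau$ of $Z_2$ satisfies
$\Psi_\tau(\lambda v)=\lambda\Psi_{\lambda\tau}(v)$. Differentiating at
$\lambda=1$, we get
$$
D\Psi_\tau(v)v-\Psi_\tau(v)=\tau Z_2(\Psi_\tau(v))=\tau D\Psi_\tau(v)Z_2(v).
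$$
The left side is bounded in $\tau$, and the right side has norm at least
$\tau|Z_2(v)|/L$. Thus $Z_2=0$. The linear part of $Z$ is therefore nonzero and
generates a uniformly bi-Lipschitz flow, so it is invertible. Hence $Z$ has a
nondegenerate zero, and the degree argument again gives a fixed point of $\psi$.

We conclude that $\eps_1=o(\eps_0)$. The orbit of $z$ is dense in $X$, and
$|w(f^jz)|\le L|w(z)|$, so $|w(z)|\asymp\ell\eps_0$. Differentiating
$f^jf^q=f^qf^j$ at $z$, we obtain
$$
\|Df^j(z+w(z))-Df^j(z)\|\le C\eps_1 .
$$
Together with Claim~\ref{young}, this gives for $j\le n$
$$
\ell\,\Bigl\|D^2f^j(z)\frac{w(z)}{|w(z)|}\Bigr\|
\le C\Bigl(\frac{\eps_1}{\eps_0}+\eps_0\Bigr)\to0 .
$$
If $e$ is a limit of the unit vectors $w(z)/|w(z)|$, then $DQ(t)(e)=0$ for all
$t$. This contradicts Claim~\ref{shear}.
\end{proof}

Fix $X$. By Claim~\ref{one} there is $B\ge1$ with $b_X(n)<Bn^a$ for all $n\ge1$.
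Suppose that for another curve $X'$ the inequality $b_{X'}(n)\le Bn^a$ fails, and
take the first such $n$. Since $b_{X'}(n)\le C(b_{X'}(n-1)+1)$, the pair $(X',n)$
is extremal with constant at most $CB$. By Claim~\ref{all}, $n$ is less than a
number that does not depend on $X'$. By continuity of $D^2f^m$, this is
impossible if $X'$ is close enough to $X$. The family of curves is compact, so
\eqref{unif} follows, and the Proposition is proved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
We use a lacunary skew product, as in \cite{B}, but now many frequencies
contribute at the same time. Let $q_1=4$, $q_{k+1}=2^{q_k}$, and put
$$
\alpha=\sum_{k\ge1}\frac1{q_k},\qquad
\theta_k=\sum_{j>k}\frac{q_k}{q_j},\qquad
a_k=\frac\pi4\bigl(\phi(q_{k+1})-\phi(q_k)\bigr).
$$
Then $\theta_k\equiv q_k\alpha\pmod1$ and $\theta_k\asymp q_k/q_{k+1}$. Also
$a_k=o(\phi(q_k))$ and $\phi(q_k)=O(2^k)$. Hence the function
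$$
F(x)=\sum_{k\ge1}\frac{a_k}{2\pi q_k}
\bigl(\sin2\pi q_k(x+\alpha)-\sin2\pi q_kx\bigr)
$$
is real analytic. For $f(x,y)=(x+\alpha,y+F(x))$ we have
$\Gamma_n(f)=\|W_n\|+O(1)$, where
$$
W_n(x)=\sum_{j=0}^{n-1}F'(x+j\alpha)
=-2\sum_{k\ge1}a_k\sin(\pi n\theta_k)\sin(2\pi q_kx+\pi n\theta_k).
$$
By choosing nested intervals, we can find $x$ for which each phase $2\pi q_kx$ is
within $Cq_k/q_{k+1}$ of a prescribed value modulo $2\pi$. Therefore
$$
\Gamma_n(f)=2\sum_{k\ge1}a_k\xi_k(n)+O(1),\qquad\xi_k(n)=|\sin\pi n\theta_k| .
$$
Let $q_p\le N<q_{p+1}$ and $n\le N$. The terms with $k>p$ contribute $O(1)$, and
those with $k=p-1,p$ contribute $o(\phi(q_p))$. Thus
\begin{equation}\label{sum}
\Gamma_n(f)=2\sum_{k\le p-2}a_k\xi_k(n)+o(\phi(q_p)).
\end{equation}
Taking $N=n$, we get $\Gamma_n(f)=O(\phi(n))$.

Now let $n$ be uniformly distributed in $\{1,\dots,N\}$. For $l<k\le p-2$, the
numbers $\theta_l$, $\theta_k/\theta_l$ and $1/(N\theta_k)$ tend to zero
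uniformly as $l\to\infty$. Hence the mean of $\xi_l$ tends to $2/\pi$, and the
covariance of $\xi_l$ and $\xi_k$ tends to zero. Since
$\max_{k\le p}a_k=o(\phi(q_p))$, the right side of \eqref{sum} has mean
$(1+o(1))\phi(q_p)$ and variance $o(\phi(q_p)^2)$. Moreover,
$\phi(n)=(1+o(1))\phi(q_p)$ for $q_{p-1}\le n\le N$, and $q_{p-1}=o(N)$. By
Chebyshev's inequality, for every $\eps>0$ the set where
$|\Gamma_n(f)/\phi(n)-1|>\eps$ has density zero. This is equivalent to
convergence along a set of density one.
\end{proof}

\end{document}
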